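\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Frobenius algebras and quadratically integrable systems\\
on hyperboloids of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Free motion on a Hermitian hyperbolic space, reduced by a maximal abelian
subalgebra of $su(p,q)$, gives a Hamiltonian with a potential on a real
hyperboloid. For every $p,q$, every subalgebra for which this potential is
defined, and all values of the coupling constants, we construct a complete set of
second order integrals in involution. Their Killing tensors commute as matrices,
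their quantum counterparts commute as operators, and the Hamilton-Jacobi equation
has an elementary complete integral. The result includes the subalgebras which
are not associated to any separable coordinate system.
\end{abstract}

\section{Introduction}

Many of the solvable potentials of classical and quantum mechanics are shadows of
a free motion in a larger space. The P\"oschl-Teller and Morse potentials are the
simplest examples. Symmetry reduction \cite{MW} explains where such potentials
come from and supplies many conserved quantities. It does not, by itself, select
among them a complete set in involution, nor does it solve the Hamilton-Jacobi
(HJ) equation.

A large family of examples comes from the Hermitian hyperbolic space of
$SU(p,q)$. Reduction by a suitable maximal abelian subalgebra (MASA) \cite{ORWZ}
leaves a system with $N=p+q-1$ degrees of freedom on a hyperboloid of $O(p,q)$.
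The method was developed by Boyer, Kalnins and Winternitz \cite{BKW1,BKW2} and by
del Olmo, Rodr\'{\i}guez and Winternitz, who treated the Cartan subalgebras in any
dimension \cite{ORW1} and the algebra $su(2,2)$ \cite{ORW2}. Calzada, del Olmo and
Rodr\'{\i}guez \cite{COR} analysed all the cases with $N=1,2$. For each of them
they gave the second order invariants, the pairs in involution, and the solution
of the HJ equation. In all these works the sets in involution come from separable
coordinates.

That approach has recently been completed. Bolsinov, Dullin, Matveev and
Nikolayevsky \cite{BDMN1,BDMN2} have classified the regular separable coordinates
on the Hermitian spaces of every dimension and signature, and have shown that each
MASA of $su(N,1)$ occurs. As we shall see, their classification also implies that
many subalgebras in higher signature do not occur. From another side, the
non-degenerate superintegrable systems of Kress, Sch\"obel and Vollmer \cite{KSV}
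have been related to Frobenius algebras \cite{Vo}, and their link with MASAs is
discussed in \cite[Sect.~8.3]{BKM3}. Superintegrability means there the existence
of $2N-1$ independent integrals, with no condition of involution. Finally,
Bolsinov, Konyaev and Matveev \cite{BKM1,BKM2} have extended the St\"ackel
construction to Killing tensors which commute but are not diagonalizable. They
describe the systems possessing such a set of integrals, and leave aside the
question of whether a given Hamiltonian has one. To our knowledge, a complete set
of quadratic integrals in involution was not known for a general MASA.

The purpose of this article is to give such a set for all the reduced Hamiltonians,
to quantize it, and to integrate the HJ equation. There are infinitely many classes
of MASAs when $p$ and $q$ are large, so we cannot proceed by a list. We use
instead one element of square zero, which exists whenever the subalgebra is
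sufficiently nilpotent. It replaces the missing coordinates by a single variable
with values in a commutative algebra. As in \cite{COR}, the solutions of the HJ
equation are local.

Section 2 describes the Hamiltonians, states the theorem, and reduces all the
commutation properties to one algebraic identity. The integrals and the solution
of the HJ equation are constructed in Section 3. Section 4 contains a family of
examples without separable coordinates, and Section 5 some final remarks.

\section{Reduced Hamiltonians and commutative algebras}

\subsection{The Hamiltonian}

Put $n=N+1=p+q\ge2$, with $p\ge1$, and let $Y_0,\dots,Y_N$ be commuting elements of
$u(p,q)$. The potential of \cite{COR} involves the inverse of the matrix with
columns $Y_\mu y$. Accordingly, we call the span of the $Y_\mu$ \emph{admissible}
if the vectors $Y_\mu y_*$ form a basis of $\C^n$ for some $y_*$. This will be our
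only hypothesis.

Admissible subalgebras have a known algebraic description (see \cite{FK} and
\cite[Theorem 1]{BKM2}), which we recall. A matrix $c$ commuting with the $Y_\mu$
is determined by $cy_*$. Hence the commutant of the $Y_\mu$ is their complex span,
and the subalgebra is a MASA. The self-adjoint part of the commutant,
\[
A=\operatorname{span}_\R\{-iY_0,\dots,-iY_N\},
\]
is a commutative associative algebra with unit $1$. Identify $\C^n$ with
$A\otimes\C$ by $c\mapsto cy_*$, and put $\lambda(a)=\langle y_*,ay_*\rangle$. The
Hermitian product becomes $\lambda(\bar yy')$, and $\lambda(ac)$ is a real
nondegenerate form on $A$, of signature $(p,q)$. Thus $(A,\lambda)$ is a
\emph{Frobenius algebra}. Conversely, every real commutative Frobenius algebra
gives an admissible MASA $iA$. In a basis of $A$ its matrices are imaginary, as
required in \cite{COR}.

For the position $y$ and the momentum $\pi$ of the free particle we write
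\begin{equation}
y=e^{ix}s,\qquad \pi=e^{ix}(p+iks^{-1}),\qquad x,s,p,k\in A, \label{coord}
\end{equation}
with $s$ invertible. Then
$\operatorname{Re}\lambda(\bar\pi\,dy)=\lambda(p\,ds+k\,dx)$ and
$\lambda(\bar\pi\pi)=\lambda(p^2+k^2s^{-2})$. The variable $x$ is ignorable, and
the reduced Hamiltonian is
\begin{equation}
H=\tfrac12\lambda\!\left(p^2+ms^{-2}\right),\qquad
\lambda(s^2)=1,\quad \lambda(sp)=0, \label{ham}
\end{equation}
with $m=k^2$. Up to the normalization of the constants, this is the Hamiltonian of
\cite{COR}. From now on $m$ is an arbitrary element of $A$, and $\Sigma$ is the
set of invertible $s$ with $\lambda(s^2)=1$. Gradients are defined by
$df=\lambda(\nabla f\,ds)$.

\subsection{The second order invariants}

For $a\in A$ define
\[
\rho_a=\lambda(as^2),\qquad \sigma_a=\lambda(asp),\qquad
\tau_a=\lambda\big(a(p^2+ms^{-2})\big).
\]
In the canonical bracket on $A\times A$ these functions satisfy the relations of
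$sl(2,\R)\otimes A$:
\begin{equation}
\{\rho_a,\sigma_c\}=2\rho_{ac},\qquad \{\rho_a,\tau_c\}=4\sigma_{ac},\qquad
\{\sigma_a,\tau_c\}=2\tau_{ac}, \label{sl2}
\end{equation}
and two functions denoted by the same letter commute. For Cartan subalgebras this
is the familiar $sl(2)$ structure of the Gaudin and coalgebra methods
\cite{Ku,BR}. To the symmetric product $a\cdot a'\in S^2A$ we attach
\begin{equation}
Q(a\cdot a')=\tfrac12(\rho_a\tau_{a'}+\rho_{a'}\tau_a)-\sigma_a\sigma_{a'},
\label{Q}
\end{equation}
and we extend $Q$ linearly to $S^2A$.

Given $u\in A$, put $\nu=au\wedge a'+a'u\wedge a\in\Lambda^2A$. Regarding
$\rho,\sigma,\tau$ as linear forms on $A$, we get from (\ref{sl2}), for
$Q=Q(a\cdot a')$,
\begin{equation}
\{Q,\rho_u\}=2(\rho\wedge\sigma)(\nu),\qquad
\{Q,\sigma_u\}=(\rho\wedge\tau)(\nu),\qquad
\{Q,\tau_u\}=2(\sigma\wedge\tau)(\nu). \label{nu}
\end{equation}
We say that $u$ is \emph{neutral} for $a\cdot a'$ if $\nu=0$. The neutral elements
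form a linear space. Following the flow of $\rho_u$ we obtain
\begin{equation}
Q(s,p+us)=Q(s,p)\qquad\text{if $u$ is neutral.} \label{shift}
\end{equation}

The unit is always neutral. Therefore the flow of each $Q(R)$, $R\in S^2A$,
preserves the constraints in (\ref{ham}), and brackets on $T^*\Sigma$ can be
computed in $A\times A$. Moreover, $Q(R)$ is invariant under
$(s,p)\mapsto(ts,p/t)$, and it commutes with $Q(1\cdot1)$, which equals $2H$ on
$T^*\Sigma$.

Write $(u\otimes v)w=\lambda(vw)u$. The part of (\ref{Q}) which is quadratic in
$p$ is $\frac12\lambda(p\,Kp)$, where
\[
K(a\cdot a')=\rho_aa'+\rho_{a'}a-as\otimes a's-a's\otimes as .
\]
This self-adjoint operator annihilates $s$. Its restriction to
$s^\perp=T_s\Sigma$ is the Killing tensor of the integral.

The same integrals exist before the reduction. Identify $u(p,q)$ with its dual by
the trace form, and let $T(a\cdot a')$ be the quadratic polynomial $\tr(aXa'X)$. It
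is invariant under the MASA. On the momentum map
$X=y\otimes\bar\pi-\pi\otimes\bar y$, formula (\ref{coord}) gives
\begin{equation}
T(a\cdot a')=-2Q(a\cdot a')-2\lambda(ak)\lambda(a'k),\qquad m=k^2. \label{TQ}
\end{equation}
We denote by $\hat T(R)$ the symmetrization of $T(R)$ in the enveloping algebra.

To quantize the reduced system we take $\hat\rho_a=\rho_a$ and
\[
\hat\sigma_a=-i\hbar\big(\lambda(as\nabla)+\tfrac12\tr a\big),\qquad
\hat\tau_a=-\hbar^2\Delta_a+V_a,
\]
where $\Delta_a=\lambda(a\nabla\nabla)$, $V_a=\lambda(ams^{-2})$, and $\tr a$ is
the trace of multiplication by $a$. These operators satisfy (\ref{sl2}), with
$[\,,]=i\hbar\{\,,\}$. For $m=0$ they are Weyl ordered quadratic expressions, so
this is clear. The terms containing $m$ are accounted for by
$[\hat\sigma_a,V_c]=2i\hbar V_{ac}$ and by the symmetry in $a,c$ of
\[
[\Delta_a,V_c]=-4\lambda(acms^{-3}\nabla)+6\tr(acms^{-4}).
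\]
Let $\hat Q(R)$ be given by (\ref{Q}) with symmetrized products. It commutes with
$\hat\rho_1$, so it restricts to $\Sigma$. Acting on functions extended
homogeneously of degree zero, we find
\[
\hat Q(1\cdot1)=-\hbar^2\Delta_\Sigma+\lambda(ms^{-2})+\tfrac14\hbar^2n(n-4),
\]
where $\Delta_\Sigma$ is the Laplace-Beltrami operator.

\begin{theorem}
For every admissible MASA of $u(p,q)$ there are explicit elements
$R_1=1\cdot1,R_2,\dots,R_N$ of $S^2A$ with the following properties, for every
$m\in A$.
\begin{enumerate}
\item[(i)] The functions $Q_j=Q(R_j)$, with $Q_1=2H$, are in involution.
\item[(ii)] Their Killing tensors commute as matrices, and
$\det(\partial Q_j/\partial p_l)\neq0$ on a dense open subset of $T^*\Sigma$. In
particular the $Q_j$ are functionally independent.
\item[(iii)] Near each point of a dense open subset of $\Sigma$, and for $\alpha$
in a nonempty open subset of $\R^N$, the equations $Q_j(s,\nabla S)=\alpha_j$ have
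a real elementary solution $S(s,\alpha)$. It is a complete integral of the HJ
equation.
\item[(iv)] The second order operators $\hat Q(R_j)$ commute and are algebraically
independent. The elements $\hat T(R_j)$ of the enveloping algebra of $u(p,q)$
commute with each other and with the MASA.
\end{enumerate}
\end{theorem}

\subsection{Commutation relations}

Let $\sum'$ denote the sum of the four terms obtained by the exchanges
$a\leftrightarrow a'$ and $c\leftrightarrow c'$. We define a bilinear map from
$S^2A\times S^2A$ to $\Lambda^3A$ by
\begin{equation}
[a\cdot a',\,c\cdot c']={\sum}'\,ac\wedge a'\wedge c' . \label{br}
\end{equation}
It vanishes if both $c$ and $c'$ are neutral for $a\cdot a'$. In particular,
$[R,1\cdot1]=0$ for every $R$.

\begin{lemma}\label{comm}
If $[R,R']=0$, then
\[
\{Q(R),Q(R')\}=0,\quad [K(R),K(R')]=0,\quad [\hat Q(R),\hat Q(R')]=0,\quad
[\hat T(R),\hat T(R')]=0 .
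\]
\end{lemma}

\begin{proof}
By (\ref{nu}) and the Leibniz rule,
\[
\{Q(R),Q(R')\}=(\rho\wedge\sigma\wedge\tau)([R,R']).
\]
Only (\ref{sl2}) has been used, so this also holds in the symmetric algebra of
$sl(2,\R)\otimes A$.

Put $u\times v=u\otimes v-v\otimes u$. The commutator of $K(a\cdot a')$ and
$K(c\cdot c')$ is
\[
{\sum}'\,[\rho_{a'}a-as\otimes a's,\ \rho_{c'}c-cs\otimes c's]
={\sum}'\big(\rho_{ac}\,a's\times c's+\rho_{a'}\,c's\times acs
+\rho_{c'}\,acs\times a's\big).
\]
The last summand is an alternating trilinear function of $(ac,a',c')$. Hence
$[K(R),K(R')]$ is a linear function of $[R,R']$.

The gradient of $T(a\cdot a')$ is $aXa'+a'Xa$. The form
$\vartheta(u,v,w)=\tr(uXvXwX)-\tr(wXvXuX)$ is alternating, and the Lie-Poisson
bracket of $T(a\cdot a')$ and $T(c\cdot c')$ is
\[
\tr\big(X[aXa'+a'Xa,\ cXc'+c'Xc]\big)={\sum}'\,\vartheta(a,a'c,c')
=-\vartheta([a\cdot a',c\cdot c']).
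\]
Thus $\{T(R),T(R')\}=0$.

Now take two Poisson commuting homogeneous quadratic elements of the symmetric
algebra of a Lie algebra $\mathfrak g$. The commutator $r$ of their
symmetrizations has order at most two. The antiautomorphism $X\mapsto-X$ of the
enveloping algebra multiplies a symmetrized element of degree $d$ by $(-1)^d$, and
it sends $r$ to $-r$. Therefore $r\in\mathfrak g$.

For $\mathfrak g=sl(2,\R)\otimes A$ and the elements $Q$, the remainder $r$
commutes with $sl(2,\R)\otimes1$, so $r=0$. For $\mathfrak g=u(p,q)$ and the
elements $T$, it commutes with $iA$, so $r\in iA$. Complex conjugation of the
matrices, in a basis of $A$, is an automorphism of $u(p,q)$ which fixes each $T(R)$
and acts as $-1$ on $iA$. Again $r=0$.
\end{proof}

It remains to prove the following statement, in which $A$ is a Frobenius algebra of
dimension $n\ge1$ over $\K=\R$ or $\C$. Over $\C$ all functions are holomorphic,
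and the formulas above keep their form.

\begin{lemma}\label{main}
There are $n-1$ elements $R_j\in S^2A$, independent of $m$ and including $1\cdot1$
if $n\ge2$, such that $[R_j,R_l]=0$. Near each $s$ outside a proper algebraic
subset of $A$, and for $\alpha$ in a nonempty open subset of $\K^{n-1}$, the
equations $Q(R_j)(s,\nabla S)=\alpha_j$ have an elementary solution
$S(s,\alpha)$, homogeneous of degree zero in $s$.
\end{lemma}

The theorem follows from the two lemmas. Homogeneity means that $\sigma_1=0$, so
$S$ restricts to a solution on $\Sigma$. Differentiating the equations in local
coordinates of $\Sigma$, we get
\[
\sum_l\frac{\partial Q_j}{\partial p_l}\,
\frac{\partial^2S}{\partial s^l\partial\alpha_i}=\delta_{ij}.
\]
Both matrices are therefore invertible. The second gives the completeness in
(iii). The determinant of the first is a polynomial in the momenta, nonzero for
$s$ in a dense open set, and this gives the independence in (ii). That determinant
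involves only the Killing tensors. Hence the principal symbols of the
$\hat Q(R_j)$ are independent, and so are the operators. The commutation
statements are those of Lemma \ref{comm}.

\section{The $N$-dimensional case}

In this section we prove Lemma \ref{main}. A finite-dimensional commutative algebra
is a direct sum of local algebras, which are mutually orthogonal for $\lambda$. We
first treat a single summand and then assemble them. For $n=1$ the list of
integrals is empty, $S=0$, and $Q(1\cdot1)$ is the constant $\lambda(1)\lambda(m)$.

\subsection{Indecomposable subalgebras}

Let $A=\K\oplus\mm$ be local, with nilpotent maximal ideal $\mm$ and $n\ge2$. The
annihilator of $\mm$ is $\mm^\perp$, which is a line. It is spanned by an element
$e\in\mm$ with $\lambda(e)=1$. The scalar part of $a\in A$ is $a_0=\lambda(ea)$,
and $ea=a_0e$. Thus
\begin{equation}
\rho_e=s_0^2,\qquad \sigma_e=s_0p_0,\qquad \tau_e=(\sigma_e^2+m_0)/\rho_e .
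\label{Je}
\end{equation}
The elements $1$ and $e$ are neutral for $1\cdot e$.

In each of the two cases below we find $n-2$ integrals for which $1$ and $e$ are
neutral. We also find a homogeneous function $S'$ which solves the corresponding
equations and satisfies
\begin{equation}
p_0=0,\qquad Q(1\cdot e)=\beta\qquad\text{for } p=\nabla S', \label{red}
\end{equation}
with $\beta$ constant. The integral $1\cdot1$ is then added as follows. Put
\[
S=S'+G(\xi),\qquad \xi=\rho_1/\rho_e .
\]
At each point $\nabla G=us$, with $u$ in the span of $1$ and $e$. By (\ref{shift}),
the values of the $n-2$ integrals and of $Q(1\cdot e)$ are unchanged. Now
$\sigma_1=0$ and $\sigma_e=2G'$, so (\ref{Je}) and $Q(1\cdot e)=\beta$ give
$\rho_e\tau_1=2\beta-\xi(4G'^2+m_0)$. The equation $Q(1\cdot1)=\alpha$ becomes
\begin{equation}
2\beta\xi-\xi^2(4G'^2+m_0)=\alpha . \label{morse}
\end{equation}
With $\xi=e^{-2\phi}$ this is the HJ equation of the Morse potential.

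\medskip
{\it I. The case $\mm^3=0$}
\smallskip

Here $\mm^2\subset\K e$, and $\lambda(ac)$ is nondegenerate on $\mm/\K e$. We can
choose a basis $u_1,\dots,u_{n-2},e$ of $\mm$ such that
\[
u_iu_j=\epsilon_i\delta_{ij}e,\qquad \epsilon_i=\pm1,\qquad \lambda(u_i)=0 .
\]
The integrals are
\begin{equation}
1\cdot1,\qquad u_i\cdot u_i\quad(i=1,\dots,n-2). \label{setI}
\end{equation}
Their brackets (\ref{br}) vanish, since $u_iu_j=0$ for $i\ne j$. The element $e$ is
neutral for $u_i\cdot u_i$, since $eu_i=0$.

Write $s=s_0(1+z)$ with $z=\sum\epsilon_i\xi_iu_i+\zeta e$, so that
$\xi_i=\lambda(u_is)/s_0$, and put $m_i=\lambda(u_im)$. For $S'=\sum F_i(\xi_i)$ we
have $p=\sum F_i'\,(u_i-\xi_ie)/s_0$, and hence $p_0=0$. Since
$s^{-2}=s_0^{-2}(1-2z+3z^2)$,
\[
\rho_{u_i}=2s_0^2\xi_i,\qquad \sigma_{u_i}=\epsilon_iF_i',\qquad
\tau_{u_i}=(m_i-2m_0\xi_i)/s_0^2 .
\]
The equations $Q(u_i\cdot u_i)=\alpha_i$ are those of shifted oscillators:
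\begin{equation}
2m_i\xi_i-4m_0\xi_i^2-F_i'^2=\alpha_i . \label{osc}
\end{equation}
Furthermore,
\begin{align*}
\rho_1/s_0^2&=\lambda(1)+2\zeta+\textstyle\sum\epsilon_i\xi_i^2,\\
s_0^2\tau_1&=\lambda(m)-2m_0\zeta
+\textstyle\sum\epsilon_i\big(F_i'^2-2m_i\xi_i+3m_0\xi_i^2\big).
\end{align*}
In $2Q(1\cdot e)=m_0\rho_1/s_0^2+s_0^2\tau_1$ the variable $\zeta$ cancels, and
(\ref{red}) holds with
$2\beta=\lambda(m)+m_0\lambda(1)-\sum\epsilon_i\alpha_i$. This is the usual
separation in horospheric coordinates. For $n=2,3$ it gives the nilpotent cases of
\cite{COR}.

\medskip
{\it II. The case $\mm^3\neq0$}
\smallskip

Let $\ell\ge3$ be the largest integer with $\mm^\ell\ne0$. Then $\mm^\ell=\K e$.
Choose $b\in\mm^{\ell-1}$ outside $\K e$, and subtract a multiple of $e$ so that
$\lambda(b)=0$. Since $2\ell-2>\ell$ and $b\mm\subset\K e$, we have
\[
b^2=0,\qquad ba=a_0b+a_be,\qquad\text{where } a_b=\lambda(ba).
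\]
It follows that $(ac)_b=a_0c_b+a_bc_0$. The annihilator of $b$ is defined by
$a_0=a_b=0$. It has dimension $n-2$ and contains $e$ and $b$. Let
$e,c_1=b,c_2,\dots,c_{n-3}$ be a basis of it. The integrals are
\begin{equation}
1\cdot1,\qquad 1\cdot e,\qquad b\cdot c_i\quad(i=1,\dots,n-3). \label{setII}
\end{equation}
The elements $1$, $e$ and $b$ are neutral for each $b\cdot c_i$, so
$[b\cdot c_i,1\cdot e]=0$. In the bracket of $b\cdot c_i$ with $b\cdot c_j$, three
terms contain one of the vanishing products $b^2$, $bc_i$, $bc_j$. The fourth is
$c_ic_j\wedge b\wedge b=0$. Hence all the brackets in (\ref{setII}) vanish.

We now solve the equations $Q(b\cdot c_i)=\alpha_i$, $Q(1\cdot e)=\beta$. Put
$\omega=\alpha_1$. The elements $1,e,c_i$ are linearly independent, so we can choose
$h\in A$, depending affinely on the $\alpha_i$, with
\[
\lambda(h)=0,\qquad h_0=m_b,\qquad \lambda(c_ih)=2\alpha_i .
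\]
In particular $h_b=2\omega$. We introduce the variables
\[
w=s/\sqrt{\rho_b}\in A,\qquad \xi=w_0^2=\rho_e/\rho_b,
\]
which are homogeneous of degree zero. Over $\R$ we replace $b$ by $-b$ where
$\rho_b<0$. Note that $\lambda(bw^2)=2w_0w_b=1$. Define
\begin{equation}
\eta(w)=\big(h-mw^{-2}-\omega w^2\big)^{1/2}\in A,\qquad
\theta(\xi)=\frac{\eta_0}{w_0}
=\Big(\frac{m_b}{\xi}-\frac{m_0}{\xi^2}-\omega\Big)^{1/2}. \label{eta}
\end{equation}
Where $\theta\ne0$, the square root in $A$ is a terminating binomial series. The
form $\lambda(\eta(w)\,dw)$ is closed on $A$, with primitive
\begin{equation}
W(w)=\lambda\Big(\int^{w_0}\eta(t)\,dt
+\sum_{j=1}^{\ell}\frac{\eta^{(j-1)}(w_0)}{j!}\,(w-w_0)^j\Big). \label{W}
\end{equation}
Here $t$ is a scalar, and the derivatives are taken with respect to it. The
components of $\eta(t)\,dt$ have the form $f(t^2)\,\theta(t^2)\,d(t^2)$ with $f$
rational, so $W$ is elementary. We claim that the solution is
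\begin{equation}
S'=W(w)-\tfrac12\theta(\xi)\lambda(w^2)+F(\xi),\qquad
F'=\frac{\beta}{2\xi^2\theta}. \label{SII}
\end{equation}

By homogeneity it is enough to check this at a point $s=w$, where $\rho_b=1$.
Consider first the point $(w,\eta)$ of phase space. There, by (\ref{eta}),
\[
\tau_a+\omega\rho_a=\lambda(ah)\qquad\text{for all } a\in A .
\]
Applying $a\mapsto a_b$ to $\eta^2$, and using $2w_0w_b=1$, we obtain
\[
2\eta_0\eta_b=2\omega-\frac{m_b}{\xi}+\frac{m_0}{\xi^2}-\omega=-\theta^2 .
\]
Thus $\eta_b=-\theta w_b$, and $\sigma_b=w_0\eta_b+w_b\eta_0=0$. At $(w,\eta)$ we
therefore have
\begin{equation}
(\rho_b,\sigma_b,\tau_b)=(1,0,\omega),\qquad
(\rho_e,\sigma_e,\tau_e)=(\xi,\ \theta\xi,\ m_b-\omega\xi),\qquad
\tau_1=-\omega\rho_1 . \label{values}
\end{equation}
Consequently
$Q(b\cdot c_i)=\frac12(\tau_{c_i}+\omega\rho_{c_i})=\alpha_i$ at this point.

The gradient of (\ref{SII}) is
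\[
p=\eta+(-\theta+\gamma e+\delta b)\,w,\qquad \gamma=2F'-\theta'\rho_1 .
\]
The term $\delta bw$ comes from differentiating the factor $\rho_b^{-1/2}$ in $w$.
The scalar $\delta$ is determined by the homogeneity condition $\lambda(wp)=0$,
that is,
\begin{equation}
\lambda(w\eta)+\delta=\theta\rho_1-\gamma\xi . \label{delta}
\end{equation}
Since $1,e,b$ are neutral for $b\cdot c_i$, the equations $Q(b\cdot c_i)=\alpha_i$
hold at $(w,p)$ as well. Also $p_0=\eta_0-\theta w_0=0$.

By (\ref{shift}), $Q(1\cdot e)$ has the same value at $(w,p)$ and at
$(w,\eta+\delta bw)$. The values (\ref{values}) are still valid at the latter
point, because $b^2=be=0$ and $\sigma_b=0$, and $\sigma_1$ is given there by
(\ref{delta}). Hence
\begin{align*}
Q(1\cdot e)&=\tfrac12\rho_1(m_b-2\omega\xi)-\theta\xi(\theta\rho_1-\gamma\xi)\\
&=\rho_1\big(\tfrac12m_b-\omega\xi-\theta^2\xi-\theta\theta'\xi^2\big)
+2\theta\xi^2F' .
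\end{align*}
The coefficient of $\rho_1$ vanishes, as one sees by differentiating
$\theta^2\xi^2=m_b\xi-m_0-\omega\xi^2$. Thus $Q(1\cdot e)=\beta$, which proves the
claim and (\ref{red}).

The Killing tensor $K(b\cdot b)=2(\rho_bb-bs\otimes bs)$ is generically nonzero and
has square zero. The set (\ref{setII}) is therefore never diagonalizable, although
it has all the properties stated in the theorem.

\subsection{Decomposable subalgebras}

{\it III. Direct sums}
\smallskip

Let $A=A_+\oplus A_-$, with units $f_+$ and $f_-$, and assume Lemma \ref{main} for
both summands. We take their two lists of integrals together with $1\cdot1$. This
gives $n-1$ elements. Their brackets vanish because $A_+A_-=0$, and $f_\pm$ are
neutral for the elements of $S^2A_+$ and $S^2A_-$.

Let $S_\pm$ be the solutions for the summands, and let $\alpha_\pm$ be the values
of $Q(f_\pm\cdot f_\pm)$ on them. For a summand of dimension one this value is the
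fixed constant found above. Put
\[
S=S_++S_-+F(\xi),\qquad \xi=\rho_{f_+}/\rho_1 .
\]
By (\ref{shift}), the equations of the summands remain satisfied. Moreover,
\[
\sigma_{f_\pm}=\pm2\xi(1-\xi)F',\qquad
\tau_{f_\pm}=(\alpha_\pm+\sigma_{f_\pm}^2)/\rho_{f_\pm}.
\]
The equation $Q(1\cdot1)=\alpha$ is then
\begin{equation}
4\xi(1-\xi)F'^2+\frac{\alpha_+}{\xi}+\frac{\alpha_-}{1-\xi}=\alpha . \label{PT}
\end{equation}
For $\xi=\cos^2\phi$ or $\xi=\cosh^2\phi$ this is a P\"oschl-Teller equation, as in
the polyspherical coordinates used for Cartan subalgebras.

\medskip
{\it IV. Summands with a complex residue field}
\smallskip

The only case left is a real local algebra with $A/\mm=\C$. Then
$A\otimes\C=A_+\oplus A_-$, where $A_\pm$ are local complex algebras exchanged by
conjugation. We solve the problem for $A_+$ as above, take the conjugate integrals,
constants and solution for $A_-$, and apply III. The real integrals are $1\cdot1$
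and the real and imaginary parts of those of $A_+$.

At real points $S_++S_-$ is real and $\xi=\frac12+it$, with $t$ real. Equation
(\ref{PT}) becomes the real equation
\begin{equation}
-(1+4t^2)\Big(\frac{dF}{dt}\Big)^2
+2\operatorname{Re}\frac{\alpha_+}{\frac12+it}=\alpha . \label{NC}
\end{equation}
For $A=\C$ this is the noncompact Cartan case of $su(1,1)$ in \cite{COR}.

\medskip

In (\ref{morse}), (\ref{osc}), (\ref{SII}), (\ref{PT}) and (\ref{NC}), the unknown
derivative is a rational function times the square root of a polynomial of degree
at most two. All the quadratures are thus elementary. The formulas are defined
where $s$ is invertible and finitely many nonzero quadratic forms $\rho_a$ do not
vanish.

Each new square root contains, with a nonzero coefficient, a new free constant:
$\alpha_i$ in (\ref{osc}), $\omega$ in (\ref{eta}), and $\alpha$ in the other
equations. At a given point we can choose these constants successively so that the
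radicands are nonzero, and positive in the real steps. These conditions are open.
This completes the proof of Lemma \ref{main} and of the theorem. The construction
is summarized in Table I.

\section{Hamiltonians associated to cubic forms}

We now show that case II goes beyond the systems with separable coordinates.

\subsection{$su(r+1,r+1)$}

Let $C(x)=\sum C_{ijl}x_ix_jx_l$ be a real cubic form on $\R^r$, with symmetric
coefficients, and put $C_j(x,x')=\sum C_{jil}x_ix'_l$. We assume that no linear
change of variables removes a variable from $C$. Let $A$ have the basis
$1,u_i,v_i,e$, with
\[
u_iu_j=\sum_lC_{ijl}v_l,\qquad u_iv_j=\delta_{ij}e ,
\]
all other products of elements of $\mm$ being zero. Let $\lambda$ be the
coefficient of $e$. This is a Frobenius algebra of signature $(r+1,r+1)$, and
$N=2r+1$.

On the part $s_0>0$ of $\Sigma$ we use the coordinates
\[
s=e^{\phi}\Big(1+\sum x_iu_i+\sum y_iv_i+\zeta e\Big),\qquad
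\zeta=\tfrac12e^{-2\phi}-x\cdot y .
\]
To shorten the formulas, take $m$ equal to a scalar $\kappa$. The Hamiltonian is
\begin{align*}
2H&=-p_\phi^2-\kappa e^{-4\phi}+2e^{-2\phi}\,Q(1\cdot e),\\
Q(1\cdot e)&=p_x\cdot p_y+4\kappa\,x\cdot y-2\kappa\,C(x).
\end{align*}
We choose $b=v_1$. The remaining integrals of (\ref{setII}) are
\begin{align*}
Q(v_1\cdot v_j)&=-p_{y_1}p_{y_j}-4\kappa x_1x_j, &&1\le j\le r,\\
Q(v_1\cdot u_j)&=-p_{y_1}p_{x_j}+x_1C_j(p_y,p_y)-p_{y_1}C_j(x,p_y)\\
&\qquad-4\kappa x_1y_j+2\kappa x_1C_j(x,x), &&2\le j\le r .
\end{align*}
These $2r+1$ functions are in involution for every cubic form.

\subsection{Absence of separable coordinates}

We use the following results of \cite[Theorem 1, Proposition 1 and Lemma 4]{BDMN2}.
Consider a regular real separation of the geodesic HJ equation on a pseudo-K\"ahler
space of complex dimension $N\ge2$ and constant nonzero holomorphic curvature.
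Exactly $N$ coordinates are ignorable, and the orbits of the corresponding Killing
fields are nondegenerate. The other $N$ coordinates are orthogonal coordinates on
a real section perpendicular to the orbits. The Hamiltonian generators of the
Killing fields, with respect to the K\"ahler form, are also coordinates on this
section. In terms of them, every coordinate hypersurface of the separation is an
open part of an affine hyperplane.

\begin{proposition}
Let $A=\R\oplus\mm$ be local, with $N\ge2$. If $iA$ gives the ignorable fields of a
regular separation, then $\mm/\mm^2$ has a basis represented by elements $z_i$ with
$z_iz_j=0$ for $i\neq j$.
\end{proposition}

\begin{proof}
Nondegeneracy of the orbit of $y$ means that $y$ is invertible, and then
$y=e^{ix}s$. We can thus take the section to be $\Sigma$, and the generators are
the functions $\rho_a$, up to constants. The coordinate hypersurfaces through a
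given point have equations $\rho_{a_i}=0$, where $1,a_1,\dots,a_N$ is a basis of
$A$. Their normals in $\Sigma$ are the vectors $a_is$.

Orthogonality says that, for $i\ne j$, the function $\rho_{a_ia_j}$ vanishes locally
on the set $\rho_1=1$, $\rho_{a_i}=\rho_{a_j}=0$. All these functions are linear in
$s^2$, and $s\mapsto s^2$ is a local diffeomorphism. Hence $a_ia_j$ is a linear
combination of $a_i$ and $a_j$.

The components $z_i\in\mm$ of the $a_i$ form a basis of $\mm$, and $z_iz_j$ is a
linear combination of $z_i$ and $z_j$. Select among the $z_i$ a basis modulo
$\mm^2$. For two of the selected elements this combination lies in $\mm^2$, so it
is zero.
\end{proof}

For the algebra of a cubic form, $\mm^2$ is spanned by $e$ and the $v_i$. The
function $z\mapsto\lambda(z^3)$ on $\mm/\mm^2=\R^r$ is $C$. By the proposition, a
separation can exist only if $C=\sum\kappa_it_i^3$ in some linear coordinates
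$t_i$.

This fails for $C=x_1^2x_2$, which gives a MASA of $su(3,3)$ and a system with five
degrees of freedom. It also fails for almost every $C$ when $r\ge3$, since sums of
$r$ cubes depend on at most $r^2$ parameters and $r(r+1)(r+2)/6>r^2$. None of these
subalgebras is reached by the classification of \cite{BDMN2}, and the theorem
applies to all of them.

\section{Conclusions}

The sets in involution and the solutions of the HJ equation found in \cite{COR} for
one and two degrees of freedom have counterparts for every admissible MASA, in any
dimension and signature. No genericity assumption on the coupling constants is
needed. By (\ref{TQ}), the $N$ integrals and the MASA of $su(p,q)$ form a complete
commuting set for the free motion on the Hermitian space, both classically and in
the enveloping algebra.

The integrals satisfy the conditions of the Eisenhart-Kalnins-Miller
characterization of St\"ackel systems \cite{KM}, except for diagonalizability.
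Every reduced Hamiltonian is therefore a generalized St\"ackel system in the sense
of \cite{BKM2}. Section 4 shows that ordinary separation cannot be required in
general. Only one ingredient has to be added to the P\"oschl-Teller, Morse and
oscillator equations of low dimensions. It is the singular oscillator (\ref{eta}),
whose coordinate takes values in a local algebra.

Two questions remain open here. The quantum statement concerns differential
operators, and we have not studied their self-adjoint extensions or joint spectra.
Also, $u(p,q)$ has MASAs which are not admissible. They do not lead to a
Hamiltonian of the form (\ref{ham}), and we do not know whether they can always be
completed to a commuting set by second order invariants.

\begin{center}
TABLE I. Integrals in involution and HJ equations
\vskip 0.4cm
\begin{tabular}{|l|l|l|}
\hline
Algebra & Integrals besides $1\cdot1$ & Equations\\
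\hline
Local, $\mm^3=0$ & $u_i\cdot u_i$ & (\ref{osc}), (\ref{morse})\\
Local, $\mm^3\ne0$ & $1\cdot e$, \ $b\cdot c_i$ &
(\ref{eta})--(\ref{SII}), (\ref{morse})\\
Direct sum & those of the summands & those of the summands, (\ref{PT})\\
Local, $A/\mm=\C$ & real and imaginary parts for $A_+$ &
those of $A_+$, (\ref{NC})\\
\hline
\end{tabular}
\end{center}

\end{document}
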